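\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\yinv}{\mathcal{Y}}
\newcommand{\infs}{\mathcal{I}_s}
\newcommand{\tc}{\widetilde{c}_1}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\title{Yamabe Invariants and Twisted Negative Definite Summands}
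\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Yamabe invariant of a compact complex surface of non-negative Kodaira dimension is unchanged by connected sum with any $4$-manifold of non-negative Yamabe invariant that carries a $\Spin^{c-}$-structure with negative definite twisted intersection form.
Nothing is assumed about $b_+$ or the fundamental group of the surface.
The method also applies to certain sums with two or three K\"ahler summands.
\end{abstract}
\maketitle

\section{Introduction}

The Yamabe invariant measures how much scalar curvature a closed manifold can carry.
In dimension $4$ it depends on the smooth structure, and a single connected sum can change its sign.
This paper gives a homological condition on a summand under which the Yamabe invariant of every complex surface of non-negative Kodaira dimension stays the same.

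We first fix the definition.
Let $X$ be a closed, oriented, connected $4$-manifold, and write $s_g$ and $d\mu_g$ for the scalar curvature and the volume form of a metric $g$.
Following Kobayashi \cite{Ko} and Schoen \cite{Sc}, set
\[
  \yinv(X) := \sup_{C} \inf_{g \in C} \frac{\int_X s_g \,d\mu_g}{\big(\int_X d\mu_g\big)^{1/2}},
\]
where $C$ runs over the conformal classes on $X$.

Exact values of $\yinv$ are hard to obtain.
LeBrun \cite{L1,L2} showed by Seiberg-Witten theory that a compact K\"ahler surface $M$ of non-negative Kodaira dimension, with minimal model $M_{\min}$, satisfies
\begin{equation} \label{eq:lebrun}
  \yinv(M) = -4\pi\sqrt{2c_1^2(M_{\min})}.
\end{equation}
The formula also holds for non-K\"ahler surfaces of non-negative Kodaira dimension, where both sides vanish \cite{AL}.
Petean \cite{Pe} proved that summands $S^1 \times S^3$ do not affect this value.
Ishida and LeBrun \cite{IL} treated sums of up to four K\"ahler surfaces with a negative definite manifold, under congruence conditions on $b_+$.
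Sung \cite{Su} proved that $\yinv(M \# N) = \yinv(M)$ if $M$ is K\"ahler, $b_+(N) = 0$ and $\yinv(N) \ge 0$, assuming $b_+(M) \ge 2$ when the Kodaira dimension is positive.
The work closest to ours is that of Ishida, Matsuo, and Nakamura \cite{IMN}.
Using Nakamura's $\Pin^-(2)$-monopole invariant \cite{N1,N2}, they proved that $\yinv(M \# N \# Z) = \yinv(M)$ when $M$ is a minimal K\"ahler surface with $b_+(M) \ge 2$ or an Enriques surface.
Here $Z$ is a connected sum of products $S^2 \times \Sigma$, with $\Sigma$ of positive genus, and $S^1 \times Y$, with $\yinv(Y) \ge 0$.

We remove the restriction on $b_+(M)$, and we replace the list of summands by the following condition.
For a double cover $\widetilde{W} \to W$, let $\ell := \widetilde{W} \times_{\{\pm 1\}} \Z$, and let $b_+^{\ell}(W)$ be the positive index of the intersection form on $H^2(W;\ell \otimes \R)$.

\begin{definition} \label{def:tnd}
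A closed, oriented, connected $4$-manifold $W$ is \emph{twisted negative definite} if it has a double cover, possibly trivial, that satisfies $b_+^{\ell}(W) = 0$ and admits a $\Spin^{c-}$-structure.
\end{definition}

The second requirement says only that the $\Pin^-(2)$-monopole equations can be written down; it holds, for instance, if $w_1(\ell)^2 = 0$.
Our main results are as follows.

\begin{theorem} \label{thm:main}
Let $M$ be a compact, connected complex surface of non-negative Kodaira dimension, and let $W$ be twisted negative definite.
Then $\yinv(M \# W) \le \yinv(M)$.
If $\yinv(W) \ge 0$, then
\[
  \yinv(M \# W) = \yinv(M) = -4\pi\sqrt{2c_1^2(M_{\min})}.
\]
\end{theorem}

The case $W = N \# Z$ contains Theorems 1 and 2 of \cite{IMN}.
The surfaces now allowed include all those with $b_+ = 1$, such as the simply connected Dolgachev and Barlow surfaces.
The summands now allowed include all irrational geometrically ruled surfaces, all oriented $T^2$-bundles over $T^2$, all products $S^1 \times Y$, and many other manifolds with circle actions or positive scalar curvature; see Section~\ref{sec:examples}.

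\begin{theorem} \label{thm:several}
Let $M_1, \dots, M_k$ be minimal compact K\"ahler surfaces with $b_1 = 0$ and $b_+ \equiv 3 \pmod 4$, where $k \ge 1$.
Let $W$ be a closed, oriented, connected $4$-manifold with $\yinv(W) \ge 0$ that has a twisted negative definite cover of degree $d \ge 1$.
If $kd \le 3$, then
\[
  \yinv(M_1 \# \cdots \# M_k \# W) = -4\pi\sqrt{2\big(c_1^2(M_1) + \dots + c_1^2(M_k)\big)}.
\]
\end{theorem}

The condition $b_+^{\ell}(W) = 0$ cannot be weakened to $b_+^{\ell}(W) \le 1$; see Corollary~\ref{cor:bundles}.
We do not know whether Theorem~\ref{thm:main} holds without the $\Spin^{c-}$-structure.
Nor do we know whether it holds for every $M$ when $W$ merely has a twisted negative definite finite cover; Theorem~\ref{thm:several} settles only a special case of this question.

Both theorems rest on Proposition~\ref{prop:existence}, which produces a perturbed monopole for every metric.
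For one K\"ahler summand with $b_+ \ge 2$, the underlying non-vanishing is essentially Nakamura's gluing formula \cite[Theorem 3.8]{N2}.
When $b_+ = 1$, one has to stay in the right chamber while the neck is pinched.
Baraglia \cite{Ba} has proved gluing formulae with chambers for sums taken at fixed points of involutions, whereas our covering involutions are free.
We therefore give a direct proof that treats all cases together.
It borrows finite-dimensional approximation and the product argument from Bauer and Furuta \cite{BF,B}, and logarithmic cut-offs from Donaldson and Kronheimer \cite[Section 7.2]{DK}.

\section{Perturbed $\Pin^-(2)$-monopoles and curvature estimates}

\subsection{The perturbed equations}
The facts recalled here can be found in \cite{N1,N2}.
Let $X$ be a closed, oriented Riemannian $4$-manifold, possibly disconnected, with a double cover and its local system $\ell$.
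Differential forms will have coefficients in $\ell \otimes \R$ or $\ell \otimes i\R$.
For $\fa \in H^2(X;\ell \otimes \R)$, let $\fa^+$ be the self-dual part of the harmonic representative.
If $\beta$ is any closed representative, then, in the $L^2$-norm,
\begin{equation} \label{eq:hodge}
  \fa^2 \le \|\fa^+\|^2 \le \|\beta^+\|^2.
\end{equation}

A $\Spin^{c-}$-structure $\fs$ is a lift of the frame bundle and the double cover to the group $\Spin(4) \times_{\{\pm 1\}} \Pin^-(2)$.
It has a characteristic $\mathrm{O}(2)$-bundle, with Euler class $\tc(\fs) \in H^2(X;\ell)$, and spinor bundles $S^{\pm}$ of real rank $4$.
The classes that occur as $\tc(\fs)$ are exactly the lifts of $w_2(X) + w_1(\ell)^2$ \cite[Section 3]{N1}.
The class $w_2(X)$ always has a lift \cite[Lemma 5.2]{N1}; hence, a $\Spin^{c-}$-structure exists if and only if $w_1(\ell)^2$ has one.
Wherever $\ell$ is trivialised, $\fs$ is an ordinary $\Spin^c$-structure, so all local formulae of Seiberg-Witten theory remain valid.

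Let $A$ be a connection on the characteristic bundle.
The form $\frac{i}{2\pi}F_A$ represents $\tc(\fs)$.
The Dirac operator $D_A$ has real index $\frac14\big(\tc(\fs)^2 - \tau(X)\big)$, where $\tau$ is the signature, and $D_{A+a} = D_A + \frac12\rho(a)$, where $\rho$ is the Clifford multiplication.
Define an imaginary self-dual form $q(\Phi)$ by $\rho(q(\Phi)) = \Phi\Phi^* - \frac12|\Phi|^2$, so that $8|q(\Phi)|^2 = |\Phi|^4$.
Given a closed real $2$-form $\kappa$, we consider the equations
\begin{equation} \label{eq:monopole}
  D_A\Phi = 0, \qquad F_A^+ = q(\Phi) - 2\pi i\kappa^+.
\end{equation}
A solution with $\Phi = 0$ exists only if $(\tc(\fs) - [\kappa])^+ = 0$.

The next lemma is LeBrun's scalar curvature estimate \cite{L1,L2} with a perturbation term.
We write $x_+ := \max(x,0)$.

\begin{lemma} \label{lem:estimate}
If \eqref{eq:monopole} has a solution, then
\[
  \int_X \big(4\sqrt2\pi|\kappa| - s_g\big)_+^2 \,d\mu_g \ge 32\pi^2 \big\|(\tc(\fs) - [\kappa])^+\big\|^2.
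\]
\end{lemma}

\begin{proof}
The operator norm of $\rho(\kappa^+)$ is $\sqrt2|\kappa^+|$.
Thus, the Weitzenb\"ock formula $D_A^*D_A = \nabla_A^*\nabla_A + \frac14 s_g + \frac12\rho(F_A^+)$ gives
\begin{equation} \label{eq:pointwise}
  2d^*d|\Phi|^2 + |\Phi|^4 \le \big(4\sqrt2\pi|\kappa| - s_g\big)|\Phi|^2.
\end{equation}
By integration and the Cauchy-Schwarz inequality, the integral in the statement is at least $\int_X |\Phi|^4 \,d\mu_g = 8\|q(\Phi)\|^2$.
Now apply \eqref{eq:hodge} to $\beta = \frac{i}{2\pi}F_A - \kappa$, whose self-dual part is $\frac{i}{2\pi}q(\Phi)$.
\end{proof}

\subsection{Twisted negative definite manifolds} \label{sec:examples}
A manifold with $b_+ = 0$ is twisted negative definite, by means of the trivial cover.
The class of twisted negative definite manifolds is closed under connected sums, and so is the condition $\yinv \ge 0$ \cite{Ko}.
The following examples belong to the class and have $\yinv \ge 0$.

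\begin{example}
Suppose that the circle acts on $W$, and that some homomorphism $\pi_1(W) \to \Z_4$ sends the orbit loop to a generator.
Its reduction modulo $2$ defines a double cover with $w_1(\ell)^2 = Sq^1 w_1(\ell) = 0$.
The action lifts to an isotopy from the identity of $\widetilde{W}$ to the covering transformation; hence, $H^*(W;\ell \otimes \R) = 0$.
The action has no fixed points, so the volume of $W$ collapses with bounded curvature \cite{CG}, and $\yinv(W) \ge 0$.
This applies to $S^1 \times Y$ for every closed oriented $3$-manifold $Y$, and to every principal circle bundle over $Y$ whose Euler class is divisible by $4$.
\end{example}

\begin{example} \label{ex:bundles}
Let $W$ be an oriented $S^2$-bundle over an oriented surface $\Sigma$ of positive genus, and pull back any non-trivial $\ell$ from $\Sigma$.
Then $w_1(\ell)^2 = 0$, and
\[
  H^2(W;\ell \otimes \R) \cong H^2(\Sigma;\ell \otimes \R) \oplus H^0(\Sigma;\ell \otimes \R) = 0.
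\]
Shrinking the fibres gives positive scalar curvature.

Next, let $W$ be an oriented $T^2$-bundle over $T^2$; it collapses with bounded curvature.
At least one of the three non-trivial sign characters of the base does not occur in the monodromy on the first cohomology of the fibre.
For this character, $w_1(\ell)^2 = 0$, and the Leray-Serre spectral sequence gives $H^*(W;\ell \otimes \R) = 0$.
\end{example}

\begin{example}
Let $L$ be a finite connected $2$-complex with a local system $\ell$ such that $H_2(L;\ell \otimes \R) = 0$.
Let $W$ be the boundary of a regular neighbourhood of $L$ in $\R^5$.
Lefschetz duality gives $H_2(W;\ell \otimes \R) = 0$, and $w_1(\ell)^2$ lifts because $H^3(L;\ell) = 0$.
The manifold $W$ is obtained from $S^4$ by surgeries along points and circles, so it admits positive scalar curvature \cite{GL}.
\end{example}

\subsection{The index on the summand}
We need a $\Spin^{c-}$-structure on $W$ whose Dirac operator has non-negative index.
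If $w_1(\ell)^2$ has a torsion lift, one is provided by Nakamura's diagonalisation theorem \cite[Theorem 1.1]{N1}; see also Fr{\o}yshov \cite{Fr}.
Definition~\ref{def:tnd} does not assume a torsion lift, so we adapt the theta series argument of Elkies \cite{El} to an arbitrary class modulo $2$.

\begin{lemma} \label{lem:lattice}
Let $\Lambda$ be a positive definite unimodular lattice of rank $n$.
Every coset $v + 2\Lambda$ contains a vector $x$ with $x^2 \le n$.
\end{lemma}

\begin{proof}
For $a, b \in \Lambda$ and $\operatorname{Im} z > 0$, set
\[
  \theta_{a,b}(z) := \sum_{x \in \Lambda} (-1)^{b \cdot x} e^{\pi i z (x + a/2)^2}.
\]
Its modulus depends only on $a$ and $b$ modulo $2\Lambda$.
Let $w$ be a characteristic vector.
Direct substitution and Poisson summation give
\[
  |\theta_{a,b}(z+1)| = |\theta_{a,a+b+w}(z)|, \qquad |\theta_{a,b}(-1/z)| = |z|^{n/2}|\theta_{b,a}(z)|.
\]
Write $\vartheta_{a,b}$ for the same series of the lattice $\Z$.
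By the Jacobi product formula, $\vartheta_{1,0}$ has no zeros.
Hence, $\phi := |\theta_{v,0}/\vartheta_{1,0}^n|$ is subharmonic.
It is invariant under $z \mapsto z+2$ and $z \mapsto z/(2z+1)$, so it descends to the quotient of the upper half-plane by $\Gamma(2)$, which is a sphere punctured at the cusps $0$, $1$, and $\infty$.
It is bounded near the first two cusps, because
\[
  \phi(-1/z) = \big|\theta_{0,v}(z)/\vartheta_{0,1}(z)^n\big|, \qquad \phi(1 - 1/z) = \big|\theta_{v+w,v}(z)/\vartheta_{0,1}(z)^n\big|,
\]
and $\vartheta_{0,1}(z) \to 1$ as $\operatorname{Im} z \to \infty$.

Suppose that $x^2 > n$ for all $x \in v + 2\Lambda$.
Then $\phi$ tends to $0$ at the cusp $\infty$.
A bounded subharmonic function on a punctured sphere is constant, so $\phi = 0$.
This is impossible, since $\theta_{v,0}(i) > 0$.
\end{proof}

\begin{lemma} \label{lem:index}
Let $W$ and $\ell$ be as in Definition~\ref{def:tnd}.
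There is a class $e \in H^2(W;\ell)$ such that $e$ and $-e$ are the Euler classes of $\Spin^{c-}$-structures with non-negative Dirac index.
\end{lemma}

\begin{proof}
The form on $H^2(W;\ell)/\mathrm{Tor}$ is unimodular by Poincar\'e duality, and negative definite by assumption.
Its signature is $\tau(\widetilde{W}) - \tau(W) = \tau(W)$, so its rank is $-\tau(W)$.
The Euler classes of $\Spin^{c-}$-structures form a coset of $2H^2(W;\ell)$, and this coset is preserved by $-1$.
By Lemma~\ref{lem:lattice}, it contains a class $e$ with $e^2 \ge \tau(W)$.
\end{proof}

\section{Gluing and the existence of $\Pin^-(2)$-monopoles}

We will describe the equations on a connected sum and on the disjoint union of its summands by one continuous family of maps.
A cobordism argument then carries solutions from one end of the family to the other.

\subsection{Pinching the necks}
Let $X_0 = M_1 \sqcup \dots \sqcup M_k \sqcup W$ be a disjoint union of closed, oriented, connected $4$-manifolds with a $\Spin^{c-}$-structure $\fs$, and assume that $\ell$ is trivialised on every $M_j$.
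Fix a metric $g_0$ that contains $k$ pairs of disjoint flat unit balls, along which we form $X := M_1 \# \cdots \# M_k \# W$.
We refer to them as \emph{the balls}, and denote their radial coordinate by $r$.
Trivialise $\ell$ and $\fs$ over the balls, and fix a connection $A_0$ that is trivial there.

For $0 < t \le 1/4$, delete $\{r < t\}$ from each ball and glue each pair by the conformal map $x \mapsto t^2\bar{x}/|x|^2$, where the bar is a reflection of $\R^4$.
Call the result $X_t$; it is diffeomorphic to $X$ and inherits $\ell$, $\fs$, and $A_0$.
Let $\psi(r)$ be a cut-off function equal to $1$ for $r \le 1/2$ and to $0$ near $r = 1$, and set
\[
  g_t := \big(1 + \psi(r)t^2/r^2\big)^2 g_0.
\]
This is a smooth metric on $X_t$ with $g_0 \le g_t \le 4g_0$.
Its scalar curvature vanishes on $\{r \le 1/2\}$ and is bounded independently of $t$.
For $0 \le t \le 1/4$, let $\kappa_t$ be one fixed closed $2$-form that vanishes on the balls.

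Set $X_t := X_0$ for $t \in [-1,0]$ and $X_t := X_{1/4}$ for $t \in [1/4,1]$.
Extend $g_t$ and $\kappa_t$ over these two intervals as arbitrary $C^{\infty}$-continuous paths of metrics and closed forms.
We call $(X_t, g_t, \kappa_t)$ a \emph{pinching family}.
The Mayer-Vietoris sequence identifies $H^2(X_t;\ell \otimes \R)$ with $H^2(X_0;\ell \otimes \R)$, preserving the intersection form.

We identify the spinor bundles of different metrics by the usual fibrewise isometries.
Sections on $X_0$ are restricted to $X_t$, sections on $X_t$ are extended by zero to $X_0$, and convergence is understood in $L^p(X_0)$.
The volume densities are uniformly comparable and converge almost everywhere as $t$ converges.
Except as $t \downarrow 0$, we have a continuous family of closed Riemannian manifolds, to which standard elliptic theory applies.

Choose smooth maps $u_1, \dots, u_b \colon M_1 \to \U(1)$ that equal $1$ on the balls and represent a basis of $H^1(M_1;\Z)$.
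For $\xi \in \R^b$, set $A_{\xi} := A_0 - 2\sum \xi_j u_j^{-1}du_j$.
The $u_j$ act as gauge transformations, so the spaces of spinors descend to Hilbert bundles over $T := \R^b/\Z^b$.
By Kuiper's theorem, we may identify the bundle with fibre $L^2(X_0;S^-)$ smoothly with $T \times \cH$, respecting the splitting over the components and the complex structures over the $M_j$.
Fix finite-dimensional subspaces $E_1 \subset E_2 \subset \cdots$ of $\cH$ that have dense union and respect the same structures.
For $p = (t,\xi) \in P := [-1,1] \times T$, let $D_p$ be the Dirac operator of $g_t$ and $A_{\xi}$.

\subsection{The linear operators}

\begin{lemma} \label{lem:compact}
For spinors of either chirality on $X_t$, we have
\[
  \|\Phi\|_{L^4} \le \mathrm{const}\,\big(\|\Phi\|_{L^2} + \|D_p\Phi\|_{L^2}\big)
\]
with a constant independent of $p$.
If $p_n \to p = (t,\xi)$, and $\Phi_n$ and $D_{p_n}\Phi_n$ are bounded in $L^2$, then along a subsequence $\Phi_n$ converges in $L^2$ to some $\Phi \in L^2_1(X_t)$, and $D_{p_n}\Phi_n$ converges weakly to $D_p\Phi$.
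\end{lemma}

\begin{proof}
Since $s_{g_t}$ and $F_{A_0}$ are uniformly bounded, the Weitzenb\"ock formula bounds $\|\nabla\Phi\|_{L^2}$ by the right-hand side.
The inequality $\|f\|_{L^4} \le \mathrm{const}\,\|df\|_{L^2}$ holds for functions of bounded support on $\{r \ge t\} \subset \R^4$, and its constant is independent of $t$ by scaling.
Thus, the Sobolev constants of the $X_t$ are uniformly bounded, and Kato's inequality gives the first assertion.

For the second, only the case $t_n \downarrow 0$ needs an argument.
By Rellich's theorem, a subsequence converges in $L^2$, and weakly in $L^2_1$, on compact sets away from the centres of the balls.
The $L^4$-bound prevents the $L^2$-norm from concentrating at the centres.
The limit has finite $L^2_1$-norm on their complement, and it lies in $L^2_1(X_0)$ because points have capacity zero.
The weak limit of $D_{p_n}\Phi_n$ is identified by testing against sections supported away from the centres.
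\end{proof}

\begin{lemma} \label{lem:dirac}
There is a subspace $C = E_{n_0}$ such that the operators
\[
  \widehat{D}_p \colon L^2_1(X_t;S^+) \oplus C \to L^2(X_t;S^-), \qquad (\Phi,c) \mapsto D_p\Phi + c,
\]
have the following properties.
\begin{enumerate}
\item They have right inverses $Q_p$ such that $Q_{p_n}\Psi_n \to Q_p\Psi$ in $L^2 \oplus C$ whenever $p_n \to p$ and $\Psi_n \to \Psi$ weakly in $\cH$. The $Q_p$ are uniformly bounded as maps to $L^4 \oplus C$.
\item Their kernels, with the topology of $L^2 \oplus C$, form a vector bundle $\cK \to P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that, for some $n_0$, the adjoints satisfy $\|\widehat{D}_p^* w\| \ge \|w\|/n_0$ for all $p$ and $w$.
Otherwise, there are points $p_n$ and negative spinors $w_n$ of unit norm with $\|D_{p_n}w_n\| \le 1/n$ and $|\langle w_n, c\rangle| \le \|c\|/n$ for all $c \in E_n$.
By Lemma~\ref{lem:compact}, a subsequence converges to a non-zero spinor orthogonal to every $E_n$, which is absurd.

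We may therefore set $Q_p := \widehat{D}_p^*(\widehat{D}_p\widehat{D}_p^*)^{-1}$.
Write $w := (\widehat{D}_p\widehat{D}_p^*)^{-1}\Psi$ and $(\Phi,c) := Q_p\Psi$.
The norms of $w$, $c$, $D_pw = \Phi$, and $D_p\Phi = \Psi - c$ are at most a uniform constant times $\|\Psi\|$.
Thus, Lemma~\ref{lem:compact} gives the $L^4$-bound.
For sequences as in (1), it also gives subsequential limits of $w_n$ and $\Phi_n$ that satisfy the corresponding equations at $p$.
These equations have a unique solution, which proves (1).

By Lemma~\ref{lem:compact}, orthonormal bases of $\ker\widehat{D}_{p_n}$ subconverge to orthonormal systems in $\ker\widehat{D}_p$.
Conversely, let $y \in \ker\widehat{D}_p$.
There are $y_n \to y$ with $\widehat{D}_{p_n}y_n \to 0$ in $L^2$; when $t_n \downarrow 0$, this follows by a diagonal argument from the density in $L^2_1(X_0)$ of smooth sections supported away from the centres.
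Then $y_n - Q_{p_n}\widehat{D}_{p_n}y_n$ lies in $\ker\widehat{D}_{p_n}$ and converges to $y$.
This proves (2).
\end{proof}

On each component of $X_0$, choose closed real $2$-forms that vanish on the balls and whose classes form a basis of a maximal positive subspace.
Let $H$ be $i$ times the span of all these forms.
For every $t$, the space $\{h^+ : h \in H\}$ is a complement to the image of $d^+$ on $(X_t,g_t)$.
Indeed, if $h^+ = d^+a$, then the real form $i(h - da)$ is closed and anti-self-dual, so its class has non-positive square and $h = 0$; moreover, $\dim H = b_+^{\ell}(X_t)$.

\begin{lemma} \label{lem:forms}
There are linear maps $G_t$ that assign to each imaginary $2$-form $\sigma \in L^2(X_0)$ a $1$-form $a \in L^2_1(X_t)$ and an element $h \in H$ with
\[
  d^+a + h^+ = \sigma^+ \quad \text{on } (X_t,g_t),
\]
such that $(t,\sigma) \mapsto G_t\sigma = (a,h)$ is continuous with values in $L^4 \oplus H$.
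For $t \le 0$, the form $a$ is coexact.
\end{lemma}

\begin{proof}
Hodge theory gives a unique solution with $a$ coexact, and it is continuous on each of $[-1,0]$ and $(0,1]$.
We use it for $t \le 0$.
Convex combinations of solutions are solutions, so it suffices to extend $G_0$ continuously to small $t > 0$.

Let $\beta_t$ be equal to $0$ on $\{r \le t^{3/2}\}$, equal to $1$ outside $\{r < t\}$, and affine in $\log r$ in between.
Then $\|d\beta_t\|_{L^4}^4 = O(|\log t|^{-3})$.
Let $\sigma_t$ be obtained from $\sigma$ by setting it equal to zero on $\{r < t\}$, and let $(a,h) := G_0\sigma_t$.
Since $d^+a$ vanishes on $\{r < t\}$, we have
\[
  d^+(\beta_t a) + h^+ = \sigma_t^+ + (d\beta_t \wedge a)^+.
\]
Each component of $X_0 \setminus \{r \le t^{3/2}\}$ embeds conformally in $X_t$, the annulus $t^{3/2} < r < t$ going to the annulus $t < r < t^{1/2}$ in the other ball of the pair.
Let $a'$ be the sum of the images of $\beta_t a$ under these embeddings, and set $G_t'\sigma := (a',h)$.
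The $L^4$-norm of $1$-forms and the $L^2$-norm of $2$-forms are conformally invariant.
Hence, $d^+a' + h^+ = \sigma^+ + R_t\sigma$ on $X_t$, where $R_t\sigma$ is self-dual and
\[
  \|R_t\sigma\|_{L^2} \le \|d\beta_t\|_{L^4}\|a\|_{L^4} \le \mathrm{const}\,|\log t|^{-3/4}\|\sigma\|_{L^2}.
\]
The operators $G_t'$ and $R_t$ are uniformly bounded and strongly continuous for $t > 0$.
As $t \to 0$, we have $G_0\sigma_t \to G_0\sigma$, so the $L^4$-norm of $a$ on $\{r < t\}$ tends to $0$ and $G_t'\sigma \to G_0\sigma$.
Thus, $G_t := G_t'(1 + R_t)^{-1}$ has the required properties for small $t$.
\end{proof}

\subsection{Reduction to finite dimensions}
Choose $R_0 > 0$ larger than the supremum of $4\sqrt2\pi|\kappa_t| - s_{g_t}$ over the whole family.
Let $\lambda \colon [0,\infty) \to (0,1]$ be a smooth function equal to $1$ on $[0,R_0]$ such that $x\lambda(x)$ is non-decreasing and eventually constant.
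The truncation $\widehat{q}(\Phi) := \lambda(|\Phi|^2)q(\Phi)$ is bounded and has bounded derivatives.
For $p = (t,\xi) \in P$, $y \in \cK_p$, and $\Psi \in \cH$, set
\[
  (\Phi,c) := y + Q_p\Psi, \qquad (a,h) := G_t\big(\widehat{q}(\Phi) - 2\pi i\kappa_t - F_{A_0}\big),
\]
and define
\[
  f(p,y,\Psi) := \big(\Psi + \tfrac12\rho(a)\Phi,\ c,\ h\big) \in \cH \oplus C \oplus H.
\]
The map $f$ is equivariant for the group $\{\pm 1\}$, which acts by scalars on spinors and trivially on $H$.
Over $t = -1$, it is the product of the maps $f^{M_1}, \dots, f^{M_k}, f^W$ defined in the same way on the components, and each $f^{M_j}$ is $\U(1)$-equivariant.

\begin{proposition} \label{prop:map}
The map $(p,y,\Psi) \mapsto (\rho(a)\Phi, c, h)$ is continuous and takes bounded sets to relatively compact sets.
At a zero of $f$, the pair $(A_{\xi} + a, \Phi)$ is gauge equivalent to a smooth solution of \eqref{eq:monopole} on $(X_t,g_t,\kappa_t)$ with $|\Phi|^2 < R_0$.
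The zero sets of $f$ and of its factors over $t = -1$ are bounded.
\end{proposition}

\begin{proof}
Suppose that $p_n \to p$, $y_n \to y$, and $\Psi_n \to \Psi$ weakly.
By Lemmas~\ref{lem:compact} and~\ref{lem:dirac}, $c_n \to c$, and $\Phi_n$ is bounded in $L^4$ and converges to $\Phi$ in $L^2$.
Hence, $\widehat{q}(\Phi_n) \to \widehat{q}(\Phi)$ in $L^2$.
By Lemma~\ref{lem:forms}, $h_n \to h$ and $a_n \to a$ in $L^4$.
Approximating $a$ in $L^4$ by bounded forms, we see that $\rho(a_n)\Phi_n \to \rho(a)\Phi$ in $L^2$.
This proves the first assertion.

At a zero of $f$, the pair $(A_{\xi} + a,\Phi)$ solves \eqref{eq:monopole} with $\widehat{q}$ in place of $q$.
Write $a = d\varphi + a_1$ with $\varphi \in L^2_2$ and $d^*a_1 = 0$.
The gauge transformation $e^{\varphi/2}$ preserves $L^2_1$ and replaces $a$ by $a_1$.
Since $d^+a_1$ is bounded, $a_1$ is H\"older continuous, and elliptic bootstrapping shows that the transformed pair is smooth.
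Inequality \eqref{eq:pointwise} holds with $\lambda(|\Phi|^2)|\Phi|^4$ in place of $|\Phi|^4$.
At a positive maximum of $|\Phi|$ it gives $\lambda(|\Phi|^2)|\Phi|^2 < R_0$.
Therefore $|\Phi|^2 < R_0$ everywhere, and $\widehat{q}(\Phi) = q(\Phi)$.

Finally, $a$ is uniformly bounded in $L^4$ because $\widehat{q}$ is bounded.
Thus, $\Psi = -\frac12\rho(a)\Phi$ and $y = (\Phi,0) - Q_p\Psi$ are uniformly bounded.
The same argument applies on each component of $X_{-1}$.
\end{proof}

Let $\pi_n$ be the orthogonal projection of $\cH$ onto $E_n$.
Replace $\rho(a)\Phi$ by $\pi_n(\rho(a)\Phi)$ in the definition of $f$.
The resulting maps converge to $f$ uniformly on bounded sets, and their zeros satisfy $\Psi \in E_n$.
We denote their finite-dimensional restrictions by
\[
  f_n \colon \cK \times E_n \to E_n \oplus C \oplus H.
\]
Proposition~\ref{prop:map} implies the following, both for $f$ and for its factors:
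\begin{equation} \label{eq:limit}
  \text{every bounded sequence of zeros of the $f_n$ subconverges to a zero of $f$.}
\end{equation}
Choose $R$ such that all zeros of $f$ and of its factors have norm less than $R$.
From now on, we restrict $f_n$ and its factors to the closed ball bundles of radius $(k+1)R$.
For large $n$, all their zeros have norm less than $R$.
In particular, there are no zeros on the boundary, and the zero set of $f_n$ over $t = -1$ is the product of the zero sets of its factors.

\subsection{K\"ahler summands and a twisted negative definite summand}
Let $(M,\omega)$ be a compact K\"ahler surface with canonical class $K$.
Give it the canonical $\Spin^c$-structure, for which $c_1 = -K$, and let $A_{\mathrm{can}}$ be the Chern connection on the anticanonical bundle.
We use the following result of Witten and Taubes \cite{Wi,Ta}; see also \cite{HT}.
For
\begin{equation} \label{eq:taubes}
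  \kappa = \tfrac{i}{2\pi}F_{A_{\mathrm{can}}} + \nu\omega
\end{equation}
with $\nu$ large, the equations \eqref{eq:monopole} have exactly one solution up to gauge.
This solution is irreducible, and every solution of the linearised equations at it is an infinitesimal gauge transformation.
No assumption on $b_+(M)$ is needed here.

\begin{proposition} \label{prop:existence}
Let $M_1, \dots, M_k$ be minimal compact K\"ahler surfaces of non-negative Kodaira dimension that satisfy one of the following:
\begin{itemize}
\item $k = 1$, or
\item $k \in \{2,3\}$, and $b_1(M_j) = 0$ and $b_+(M_j) \equiv 3 \pmod 4$ for every $j$.
\end{itemize}
Let $W$ be twisted negative definite, and extend its local system trivially to $X := M_1 \# \cdots \# M_k \# W$.
Let $K$ and $[\omega]$ be the sums of the canonical classes and of the K\"ahler classes of the $M_j$.
Let $\varepsilon > 0$, and let $\kappa$ be a closed form on $X$ in the class $\varepsilon[\omega]$.
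Then, for every metric $g$ on $X$, there is a $\Spin^{c-}$-structure $\fs$ such that \eqref{eq:monopole} has a solution and
\[
  \big\|(\tc(\fs) - [\kappa])^+\big\|^2 \ge (K + \varepsilon[\omega])^2 > 0.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the $\Spin^{c-}$-structure.}
Set $\alpha := K + \varepsilon[\omega]$.
The canonical classes are nef, so $K^2 \ge 0$, $K \cdot [\omega] \ge 0$, and $\alpha^2 > 0$.
Take $e$ as in Lemma~\ref{lem:index}.
Following LeBrun's treatment of blow-ups \cite{L1}, choose its sign so that $\alpha^+ \cdot e^+ \le 0$ for the metric $g$.
Let $\fs$ be canonical on the $M_j$ and have Euler class $e$ on $W$.
Then $[\kappa] - \tc(\fs) = \alpha - e$, and
\begin{equation} \label{eq:ray}
  \|(x\alpha - e)^+\|^2 \ge x^2\|\alpha^+\|^2 \ge x^2\alpha^2 \qquad \text{for all } x \ge 1.
\end{equation}
The case $x = 1$ is the inequality in the statement.
It remains to find a solution.

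\emph{Step 2: a family without reducible solutions.}
Choose the metrics of a pinching family so that $g_t = g$ for $t \ge 1/2$, and so that $g_t$ restricts to the K\"ahler metrics on the $M_j$ for $t \le -1/2$.
A closed representative of $e$ that vanishes on the balls has uniformly bounded $L^2$-norm.
By \eqref{eq:hodge}, we can therefore fix $x_0 \ge 1$ with $x_0\sqrt{\alpha^2} > \|e^+\|$ for every metric $g_t$.
Let $\kappa'$ be a closed form that vanishes on the balls and satisfies $K + [\kappa'] = x_0\alpha$.
Define $\kappa_t$ as follows.
\begin{itemize}
\item On $[1/2,1]$, it runs linearly from $\kappa'$ to $\kappa$.
\item On $[-1/2,1/2]$, it equals $\kappa'$.
\item On $[-1,-1/2]$, it runs linearly to $\kappa'$ from the form that is given by \eqref{eq:taubes} on each $M_j$, with a common large $\nu$, and vanishes on $W$.
\end{itemize}
Then $([\kappa_t] - \tc(\fs))^+ \ne 0$ for every $t$.
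On the first interval this is \eqref{eq:ray}, and on the second it follows from the choice of $x_0$.
On the third, $W$ is a separate component, so $e^+ = 0$; and every class on the segment from $\nu[\omega]$ to $x_0\alpha$ has positive square.

Suppose that there is no solution for $(g,\kappa)$.
By Proposition~\ref{prop:map} and \eqref{eq:limit}, for large $n$ the map $f_n$ has no zeros over $t = 1$, and none on the zero section $(y,\Psi) = 0$.
We derive a contradiction by examining its zeros over $t = -1$.

\emph{Step 3: the K\"ahler factors.}
Let $M = M_j$ and $t = -1$.
Every connection on $M$ is gauge equivalent to some $A_{\xi} + a$ with $a$ coexact, and, with $\xi$ taken in $T$, only the constant gauge transformations remain.
(If $k > 1$, then $T$ is a point.)
Every solution of \eqref{eq:monopole} satisfies $|\Phi|^2 < R_0$ by \eqref{eq:pointwise}.
Hence, the zero set of $f^M$ is a single free $\U(1)$-orbit.

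The map $f^M$ is of class $C^1$, since $\widehat{q} \colon L^4 \to L^2$ is.
At a zero, the kernel of its derivative corresponds to the solutions of the linearised equations in this slice, so it is the tangent line of the orbit.
The index of the derivative is
\[
  b_1(M) + \tfrac14\big(c_1^2(M) - \tau(M)\big) - b_+(M) = 1.
\]
Thus, the orbit is cut out transversally.
The derivative of the compact map $\rho(a)\Phi$ is a compact operator that depends continuously on the point.
Its composite with $1 - \pi_n$ is therefore as small as we please on a small neighbourhood of the orbit, once $n$ is large.
By the implicit function theorem and \eqref{eq:limit}, the zero set of $f_n^M$ is also a single free orbit $O_j$, cut out transversally.
We now fix such a large $n$.

\emph{Step 4: the factor $W$.}
Since $b_+^{\ell}(W) = 0$, the space $H$ has no component on $W$.
Thus, $f_n^W$ is an odd map from a ball to a vector space, without zeros on the boundary.
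The dimension of the ball minus that of the target is the Dirac index, which is non-negative.
By the Borsuk-Ulam theorem, it is zero.
After a small odd perturbation, $f_n^W$ is smooth, is linear and invertible near the origin, and has only regular zeros.
These are the origin and finitely many pairs $\pm v$.

The zero set of $f_n$ over $t = -1$ is now transverse.
It consists of $O_1 \times \dots \times O_k \times \{0\}$ and the pairs of tori $O_1 \times \dots \times O_k \times \{\pm v\}$.
The group $\{\pm 1\}$ acts freely off the zero section.
Hence, a small equivariant perturbation makes $f_n$ smooth and transverse to zero, while preserving this description.
Its zero set is then a compact $(k+1)$-manifold $\mathcal{Z}$ with a free involution, and $\partial\mathcal{Z}$ is the zero set over $t = -1$.

\emph{Step 5: the case $k = 1$.}
The involution preserves the circle $O_1 \times \{0\}$ and exchanges the other boundary circles in pairs.
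Thus, the double cover $\mathcal{Z} \to \mathcal{Z}/\{\pm 1\}$ is non-trivial over exactly one boundary circle of a compact surface.
This is impossible, since the boundary is null-homologous modulo $2$.

\emph{Step 6: the cases $k = 2, 3$.}
Here $T$ is a point, and the derivative of $f_n$ frames $\mathcal{Z}$.
As in \cite{B}, we compute the class of $O_j$ in the framed bordism group $\pi_1^s$.
Set $\delta := (1 + b_+(M_j))/2$, the complex index of the Dirac operator on $M_j$.
The map $f_n^{M_j}$ goes from a ball in $\C^{m+\delta}$ to $\C^m \oplus \R^{b_+(M_j)}$ for some $m$.
The orbit $O_j$ is a round circle in a complex line.
Its normal bundle is $\R \oplus \C^{m+\delta-1}$, with $\R$ radial, and this trivialisation is the null-bordant framing.
By $\U(1)$-equivariance, the framing given by the derivative differs from it by a loop of class
\[
  m - (m + \delta - 1) \equiv \delta - 1 \pmod 2
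\]
in $\pi_1(\mathrm{SO}) = \Z_2$.
Since $\delta$ is even, $O_j$ represents the Hopf class $\eta$.
The boundary of $\mathcal{Z}$ consists of an odd number of tori, each representing $\pm\eta^k$.
But $\eta^2$ and $\eta^3$ have order exactly $2$, so this framed manifold does not bound.
We have reached a contradiction in every case.
\end{proof}

\section{The Yamabe invariants of the connected sums}

For a closed, oriented, connected $4$-manifold $X$, set $\infs(X) := \inf_g \int_X s_g^2 \,d\mu_g$.
We use three known facts \cite{Ko,L2,IL}:
\begin{itemize}
\item $\yinv(X) > 0$ if and only if $X$ admits a metric of positive scalar curvature;
\item $\infs(X) = \min(\yinv(X),0)^2$;
\item $\infs(X \# X') \le \infs(X) + \infs(X')$.
\end{itemize}

\begin{proposition} \label{prop:bound}
Let $X = M_1 \# \cdots \# M_k \# W$ be as in Proposition~\ref{prop:existence}.
Then $X$ has no metric of positive scalar curvature, and
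\[
  \infs(X) \ge 32\pi^2\big(c_1^2(M_1) + \dots + c_1^2(M_k)\big).
\]
\end{proposition}

\begin{proof}
Fix a metric $g$ and a closed form $\kappa$ on $X$ in the class $[\omega]$.
Proposition~\ref{prop:existence} and Lemma~\ref{lem:estimate}, applied to $\varepsilon\kappa$, give
\[
  \int_X \big(4\sqrt2\pi\varepsilon|\kappa| - s_g\big)_+^2 \,d\mu_g \ge 32\pi^2(K + \varepsilon[\omega])^2 > 0
\]
for every $\varepsilon > 0$.
If $s_g$ were positive, the left-hand side would vanish for small $\varepsilon$.
Letting $\varepsilon \to 0$, we obtain $\int_X s_g^2 \,d\mu_g \ge 32\pi^2K^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $M = M_{\min} \# m\overline{\CP^2}$ and set $X := M \# W$.
The manifold $m\overline{\CP^2} \# W$ is twisted negative definite.
If $M$ is K\"ahler, Proposition~\ref{prop:bound} and \eqref{eq:lebrun} therefore give
\[
  \yinv(X) = -\sqrt{\infs(X)} \le -4\pi\sqrt{2c_1^2(M_{\min})} = \yinv(M).
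\]
If $M$ is not K\"ahler, the same inequality follows from known results.
In this case $\yinv(M) = 0$ \cite{AL}, and $M_{\min}$ is an aspherical elliptic surface \cite{Wa}.
The manifold $X$ maps to $M_{\min}$ with degree one, so it has no metric of positive scalar curvature by a theorem of Chodosh, Li, and Liokumovich \cite{CLL}.

In both cases $\yinv(X) \le \yinv(M) \le 0$.
If $\yinv(W) \ge 0$, then $\infs(X) \le \infs(M) + \infs(W) = \infs(M)$, and hence $\yinv(X) \ge \yinv(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
Each $M_j$ has positive geometric genus, and thus non-negative Kodaira dimension.
Set $X := M_1 \# \cdots \# M_k \# W$, and let $W' \to W$ be the given cover.
Then $X$ has a cover $X'$ of degree $d$, which is the connected sum of $W'$ and $d$ copies of each $M_j$.
Since $kd \le 3$, Proposition~\ref{prop:bound} applies to $X'$.
Pulling metrics back to $X'$, we find that $\yinv(X) \le 0$ and
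\[
  d \cdot \infs(X) \ge \infs(X') \ge 32\pi^2 d \sum_j c_1^2(M_j).
\]
On the other hand, subadditivity and \eqref{eq:lebrun} give $\infs(X) \le 32\pi^2\sum_j c_1^2(M_j)$.
The formula follows from $\yinv(X) = -\sqrt{\infs(X)}$.
\end{proof}

We close with a class of summands for which Definition~\ref{def:tnd} is exactly the right condition.

\begin{corollary} \label{cor:bundles}
Let $W$ be an oriented $4$-manifold that is an $S^2$-bundle over a closed connected surface $\Sigma$.
The equality $\yinv(M \# W) = \yinv(M)$ holds for every compact complex surface $M$ of non-negative Kodaira dimension if and only if $\Sigma \ne S^2$.
\end{corollary}

\begin{proof}
The manifold $W$ admits positive scalar curvature.
If $\Sigma$ is non-orientable, then $b_2(W) = 0$; if it is orientable and of positive genus, then Example~\ref{ex:bundles} applies.
In either case Theorem~\ref{thm:main} gives the equality.

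If $\Sigma = S^2$, let $M$ be a smooth quintic in $\CP^3$, for which $\yinv(M) = -4\pi\sqrt{10}$.
Since $M$ is simply connected and not spin, $M \# W$ is diffeomorphic to $M \# \CP^2 \# \overline{\CP^2}$.
By Mandelbaum and Moishezon \cite{MM}, this is a connected sum of copies of $\CP^2$ and $\overline{\CP^2}$.
Hence, $\yinv(M \# W) > 0$, although $b_+(W) = 1$.
\end{proof}

\end{document}
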